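\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] #1 \end{enumerate}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\sG}{\mathsf G}
\newcommand{\ft}{\mathfrak t}
\newcommand{\bW}{\mathbf W}
\newcommand{\q}{/\!/}
\newcommand{\ep}{\epsilon}
\def\Irr{{\rm Irr}}
\def\End{{\rm End}}
\def\Hom{{\rm Hom}}
\def\Ad{{\rm Ad}}
\def\ind{{\rm ind}}
\def\lcm{{\rm lcm}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\Sp{{\rm Sp}}
\def\SO{{\rm SO}}
\def\rO{{\rm O}}
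\def\Spin{{\rm Spin}}
\def\HSpin{{\rm HSpin}}
\def\rsc{{\rm sc}}
\def\der{{\rm der}}
\def\reg{{\rm reg}}

\begin{document}

\title{The twist in the extended quotients of enhanced Langlands parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aubert, Moussaoui and Solleveld described the enhanced L-parameters of a reductive
$p$-adic group as a union of extended quotients, twisted by certain 2-cocycles. We
express these cocycles in terms of finite groups and obtain the optimal bound for their
orders. For quasi-split groups the order divides $6$, and it divides $2$ in the absence
of factors of type $E_6$.

For every non-archimedean local field we then determine the split almost simple groups
for which the twist can be removed. It cannot be removed for certain spin groups,
half-spin groups and groups of type $E_7$ and $E_8$. For some of these the answer depends
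on the field.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $F$ be a non-archimedean local field, with Weil group $\bW_F$ and residue field of
cardinality $q$. Let $\cH$ be a connected reductive $F$-group, given as an inner twist of
a quasi-split group. Aubert, Moussaoui and Solleveld showed how the enhanced L-parameters
of $\cH$ are built from the cuspidal ones of its Levi subgroups. Their main result
\cite[Theorem 9.3]{AMS} is a bijection
\begin{equation}\tag{$*$}\label{eq:AMS}
\Phi_{e,\zeta_\cH}(\cH) \longleftrightarrow \bigsqcup\nolimits_{\cL}
\big( \Phi_{{\rm cusp},\zeta_\cH}(\cL) \q W(\cH,\cL) \big)_\kappa .
\end{equation}
Here $\cL$ runs through the Levi subgroups up to conjugacy. The character $\zeta_\cH$ of
$Z(\cH^\vee_\rsc)$ encodes the inner twist as in \cite[Lemma 7.4]{AMS}, and it is taken
trivial when $\cH$ is quasi-split. The fibre above a cuspidal parameter $t$ is the set of
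simple modules of a twisted group algebra $\C[W_t,\kappa_t]$, where $W_t$ is the
stabilizer of $t$ in $W(\cH,\cL)$. We call the class of $\kappa_t$ in
$H^2(W_t,\C^\times)$ the \emph{twist} at $t$.

The twist is the one ingredient of \eqref{eq:AMS} that is not explicit, and
\cite[\S 9]{AMS} asks when it vanishes. Psaromiligkos and Riche \cite{PsRi} remark that
they know no general procedure for computing it. The following was known.
\begin{itemize}
\item No twist is needed for $\SL_n$, for split symplectic and special orthogonal groups
\cite{Mou,AMS2}, or for $G_2$ \cite{AuXu}.
\item A twist of order two occurs for an inner form of $\SL_{10}$
\cite[Example 9.4]{AMS}. For non-split R-group cocycles of inner forms of $\SL_n$, see
Chao and Li \cite{ChLi}.
\item The cocycles have been compared with their $p$-adic counterparts for non-singular
depth zero blocks \cite{SoXu}. Mishra \cite{Mis} reduces such comparisons for tame blocks
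to depth zero.
\end{itemize}
Related phenomena for quasi-split groups are the multiplicities and non-abelian component
groups of \cite{AdPr,Kal}, the Hecke algebra cocycle of \cite{AFO}, and the classes that
\cite{AbOh} attaches to supercuspidal blocks. The last two live on groups other than
$W_t$. We know of no earlier uniform bound for the twist, and of no earlier example of a
nontrivial twist for a split group.

We start by rewriting \eqref{eq:AMS} with finite groups. For a Langlands parameter
$\phi$, let $C_\phi \subset \cH^\vee_\rsc$ be the preimage of
$Z_{\cH^\vee}(\phi) Z(\cH^\vee)/Z(\cH^\vee)$. Let $T$ be a maximal torus of $C_\phi$ and
put
\[
A_\phi = Z_{C_\phi}(T)/T \; \subset \; B_\phi = N_{C_\phi}(T)/T .
\]
These groups are familiar from Arthur's description of R-groups \cite{Art}. The parameter
$\phi$ is discrete for the Levi L-subgroup that centralizes $T$. The points $t$ above are
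represented by pairs $(\phi,\rho)$ with $\rho \in \Irr(A_\phi)$ cuspidal.

\begin{thmintro}\label{thm:A} \textup{(See Theorem \ref{thm:canonical})} \\
The twist at $(\phi,\rho)$ is the obstruction to extending $\rho$ to its stabilizer in
$B_\phi$. The set $\Phi_{e,\zeta_\cH}(\cH)$ is canonically in bijection with the set of
conjugacy classes of pairs $(\phi,\theta)$, where $\theta \in \Irr(B_\phi)$ is cuspidal on
$A_\phi$ and $Z(\cH^\vee_\rsc)$ acts on $\theta$ by $\zeta_\cH$.
\end{thmintro}

This step is close to what is in the literature. Dillery and Schwein \cite{DiSc} observe
that the relevant endomorphism algebra is that of an induced representation of a finite
group, and for connected groups the finite group in question was studied by Bonnaf\'e
\cite{Bon}. Our main results are the next two theorems. They hold in every characteristic
and every residual characteristic.

\begin{thmintro}\label{thm:B} \textup{(See Theorem \ref{thm:bound} and Section
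\ref{sec:sharp})} \\
Let $d$ be the order of $\zeta_\cH$. Then \eqref{eq:AMS} holds with cocycles whose values
are roots of unity of order dividing $\lcm(6,d)$. If $\cH$ has no factor of type $E_6$,
one can replace $\lcm(6,d)$ by $\lcm(2,d)$. For every $d$, each of the two bounds is the
exact order of a twist for suitable $F$ and $\cH$.
\end{thmintro}

For split groups one might hope that no twist occurs at all. Indeed, the first form of the
ABPS conjecture \cite[Conjecture 1.1]{ABPS} used ordinary extended quotients for all
quasi-split groups. On the Galois side this hope fails, and we determine exactly where.

\begin{thmintro}\label{thm:C} \textup{(See Sections \ref{sec:examples} and
\ref{sec:vanishing})} \\
Let $\cH$ be split and almost simple. Some twist for $\cH$ is nontrivial if and only if
$(\cH,F)$ appears in the following table.
\begin{center}
\begin{tabular}{l|l}
$\cH$ & condition on $F$ \\ \hline
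$\HSpin_N$ with $N \geq 12$, simply connected $E_7$, $E_8$ & none \\
$\Spin_N$ with $N \geq 15$, $N \not\equiv 2 \bmod 4$ & none \\
$\Spin_N$ with $N \geq 18$, $N \equiv 2 \bmod 4$ & $q \not\equiv 3 \bmod 4$ \\
$\Spin_{11}$, $\Spin_{12}$, $\Spin_{13}$, adjoint $E_7$ & $q \not\equiv 1 \bmod 4$ \\
$\Spin_{14}$ & $q$ even and $F \neq \Q_2$
\end{tabular}
\end{center}
Outside the table, \eqref{eq:AMS} holds with ordinary extended quotients. Inside the table
the nontrivial twists have order two, and some fibre of \eqref{eq:AMS} has strictly fewer
elements than $\Irr(W_t)$.
\end{thmintro}

Everything here takes place on the Galois side. By \cite[Conjecture 2]{AMS} the same
cocycles should occur for smooth representations, but we do not prove that. For non-split
groups we give the bound of Theorem \ref{thm:B}, but no classification.

The main tool is Proposition \ref{prop:descent}, which passes from $A_\phi$ to a subgroup
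that depends only on $\cH^\vee_\rsc$ and its action by $\phi$. That subgroup is a product
over the simple factors, and these can be treated one at a time.

\section{Extending representations of normal subgroups}
\label{sec:Clifford}

Let $A$ be a normal subgroup of a finite group $B$. Let $(\rho,V_\rho) \in \Irr(A)$ have
stabilizer $B_\rho$. A \emph{projective extension} of $\rho$ is a map
$P : B_\rho \to \GL(V_\rho)$ with $P(1) = 1$ and $P(aba') = \rho(a)P(b)\rho(a')$ for
$a,a' \in A$. By Schur's lemma $P(b)P(b') = \omega(b,b')P(bb')$ for a 2-cocycle $\omega$ of
$B_\rho/A$. We denote its class by
\[
\omega(B,A,\rho) \in H^2(B_\rho/A,\C^\times).
\]
We use the following standard facts without further mention, see \cite[Chapter 11]{Isa}.
\begin{itemize}
\item The class vanishes if and only if $\rho$ extends to $B_\rho$. If $\rho$ is a
character with $\rho^e = 1$, the class is killed by $e$.
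\item The class is compatible with direct products, and with pullback along homomorphisms
$B' \to B$ that map a normal subgroup $A'$ onto $A$.
\item A class in $H^2(U,\C^\times)$ is killed by $e$ if and only if its restrictions to the
Sylow subgroups are, if and only if it has a representative with values in $\mu_e$. This is
automatic if $U$ is cyclic, or abelian of exponent dividing $e$.
\end{itemize}

\begin{lem}\label{lem:comm}
Suppose that $x,y \in B$ centralize $A$, that $c = [x,y]$ lies in $A$, and that $\rho(c)$ is
a scalar of order $e > 1$. Then $e$ divides the order of $\omega = \omega(B,A,\rho)$, and
$\C[B_\rho/A,\omega]$ has fewer simple modules than $\C[B_\rho/A]$.
\end{lem}
\begin{proof}
The operators $P(x)$ and $P(y)$ are scalars. From $xy = cyx$ we get
$\omega(y,x)/\omega(x,y) = \rho(c)$. Since $x$ and $y$ commute modulo $A$, this ratio
depends only on the class of $\omega$. It also shows that the conjugacy class of $x$ in
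$B_\rho/A$ is not $\omega$-regular, and the simple modules are counted by the
$\omega$-regular classes.
\end{proof}

\begin{prop}\label{prop:descent}
Let $\delta : B \to Y$ be a homomorphism to an abelian group, and put
$A_0 = A \cap \ker\delta$. Let $\ep$ be an irreducible constituent of $\rho|_{A_0}$. If
$\omega(B,A_0,\ep)$ is killed by $e$, then so is $\omega(B,A,\rho)$.
\end{prop}
\begin{proof}
We have $B_\rho = A (B_\rho \cap B_\ep)$. A projective extension of $\rho$ restricts to one
of the $\ep$-isotypic part of $\rho$, which is an irreducible representation of $A_\ep$,
and the cocycle does not change. So we may assume that $B$ fixes both $\rho$ and $\ep$.

Put $\bar B = B/A_0$ and $\bar A = A/A_0$. As $[B,A] \subset A_0$, the group $\bar A$ is
central in $\bar B$. Choose projective extensions $P$ of $\ep$ and $Q$ of $\rho$, with
cocycles $\alpha$ and $\beta$, such that $\alpha$ takes values in $\mu_e$. The formula
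$\pi(b)f = Q(b) f P(b)^{-1}$ defines a projective representation of $\bar B$ on
$U = \Hom_{A_0}(\ep,\rho)$, with cocycle $\beta\alpha^{-1}$. Its restriction to $\bar A$ is
irreducible, so the $\pi(a)$ with $a \in \bar A$ span $\End(U)$. Since
$\beta(a,b) = \beta(b,a) = 1$,
\[
\pi(b)\pi(a)\pi(b)^{-1} = \alpha(a,b)\alpha(b,a)^{-1}\pi(a) \in \mu_e\, \pi(a)
\qquad (a \in \bar A,\ b \in \bar B).
\]
Hence the image of $\bar B$ in ${\rm PGL}(U) = {\rm Aut}(\End(U))$ is abelian, of exponent
dividing $e$. The class of $\beta\alpha^{-1}$ is pulled back from this image, so it is
killed by $e$. Thus $\beta^e$ becomes a coboundary on $\bar B$.

Finally, $\delta$ is injective on $\bar A$, so every character of $\bar A$ extends to
$\bar B$. By the five term exact sequence, the inflation map
$H^2(B/A,\C^\times) \to H^2(\bar B,\C^\times)$ is injective.
\end{proof}

\begin{lem}\label{lem:rank3}
Let $Y$ be an abelian group killed by $\ell \in \{2,3\}$, and let $U$ be a finite subgroup
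of $\GL_3(\Z) \times Y$. Then $H^2(U,\C^\times)$ is killed by $\lcm(2,\ell)$.
\end{lem}
\begin{proof}
A finite subgroup of $\GL_3(\Q)$ embeds in $S_4 \times \Z/2$ or in $D_{12} \times \Z/2$,
where $D_n$ is dihedral of order $n$. So only the primes $2$ and $3$ divide $|U|$. A Sylow
3-subgroup of $U$ is elementary abelian, and it is cyclic if $\ell = 2$.

A Sylow 2-subgroup $U_2$ embeds in $D_8 \times E$ with $E$ elementary abelian. A retraction
$E \to U_2 \cap E$ shows that $U_2 \cong U' \times E'$ with $U' \subset D_8$ and
$E' \subset E$. The Schur multiplier of $U'$ has order at most two. By the K\"unneth formula
the Schur multiplier of $U_2$ is killed by $2$.
\end{proof}

\section{The twist and the generalized Springer correspondence}
\label{sec:Springer}

Let $G$ be a complex reductive group, possibly disconnected. We recall what we need from
\cite[\S 5]{AMS}, with the corrections in its erratum. A cuspidal quasi-support
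$\ft = [M,v,\rho]_G$ consists of a quasi-Levi subgroup $M = Z_G(T)$, where
$T = Z(M)^\circ$, a unipotent element $v \in M^\circ$, and an irreducible representation
$\rho$ of $A_M(v) = \pi_0(Z_M(v))$ whose restriction to $A_{M^\circ}(v)$ is a sum of
cuspidal representations in the sense of \cite{Lus}. Then $v$ is distinguished in
$M^\circ$. A canonical map $q\Psi_G$ sends every pair $(u,\eta)$, with $u \in G$ unipotent
and $\eta \in \Irr(A_G(u))$, to a cuspidal quasi-support. It preserves $Z(G)$-characters.

Let $T_\reg$ be the set of $z \in T$ with $Z_G(z)^\circ = M^\circ$. Let $Y_\ft$ be the union
of the $G$-conjugates of $T_\reg v$, a smooth variety. The representation $\rho$ defines a
$G$-equivariant local system on $G \times^{Z_M(v)} T_\reg v$. Let $\mathcal I$ be its direct
image under the finite covering $G \times^{Z_M(v)} T_\reg v \to Y_\ft$. By
\cite[Lemma 5.4 and Theorem 5.5]{AMS}:
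\begin{itemize}
\item $\End_G(\mathcal I)$ is the twisted group algebra $\C[W_\ft,\kappa_\ft]$, where
$W_\ft = N_G(\ft)/M$. Its elements of degree $w$ move the sheets of the covering by $w$.
\item The simple $\End_G(\mathcal I)$-modules, or equivalently the isomorphism classes of
irreducible summands $\mathcal J$ of $\mathcal I$, are canonically in bijection with
$q\Psi_G^{-1}(\ft)$. The pair attached to $\mathcal J$ is read off from the intersection
cohomology complex of $\mathcal J$.
\end{itemize}
Choose $\gamma : \SL_2(\C) \to M^\circ$ with
$\gamma\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right) = v$ and put
$C = Z_G(\gamma)$. As $v$ is distinguished, $T$ is a maximal torus of $C$. Write
$A = Z_C(T)/T$ and $B = N_C(T)/T$.

\begin{prop}\label{prop:Springer}
We have $A = A_M(v)$ and $W_\ft = B_\rho/A$, and the class of $\kappa_\ft$ is
$\omega(B,A,\rho)$. There is a canonical bijection between $q\Psi_G^{-1}(\ft)$ and the set
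of $\theta \in \Irr(B)$ that contain $\rho$.
\end{prop}
\begin{proof}
Put $N = N_G(T) = N_G(M)$, so that $N^\circ = M^\circ$. The group $Z_N(v)$ is the semidirect
product of $Z_N(\gamma) = N_C(T)$ and a connected unipotent group, and similarly for $M$.
Hence $A_N(v) = B$, $A_M(v) = A$ and $W_\ft = B_\rho/A$.

Suppose that $g \in G$ conjugates $zv$ to $z'v$, with $z,z' \in T_\reg$. By the uniqueness
of the Jordan decomposition $g$ centralizes $v$ and normalizes $Z_G(z)^\circ = M^\circ$, so
$g \in Z_N(v)$. Therefore $Y_\ft = G \times^{Z_N(v)} T_\reg v$, and $G$-equivariant local
systems on $Y_\ft$ are the same as $Z_N(v)$-equivariant local systems on $T_\reg$.

Every representation $\theta$ of $B$ gives such a local system $\mathcal J_\theta$, constant
on $T_\reg$ with fibre $\theta$. As $T_\reg$ is connected, the functor
$\theta \mapsto \mathcal J_\theta$ is fully faithful. Over $T_\reg v$ our covering is
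$B/A \times T_\reg \to T_\reg$, so $\mathcal I$ is the image of $\ind_A^B\rho$ under this
functor. Thus the irreducible summands of $\mathcal I$ are the $\mathcal J_\theta$ with
$\theta \in \Irr(B)$ containing $\rho$, and $\End_G(\mathcal I) = \End_B(\ind_A^B\rho)$.

Let $P$ be a projective extension of $\rho$. The part of degree $bA$ of this algebra is
spanned by the operator $g \otimes \xi \mapsto gb^{-1} \otimes P(b)\xi$ on
$\C[B] \otimes_{\C[A]} V_\rho$. These operators multiply according to the cocycle of $P$.
\end{proof}

Now let $\phi : \bW_F \times \SL_2(\C) \to {}^L\cH$ be a Langlands parameter. We take
$G = Z^1_{\cH^\vee_\rsc}(\phi|_{\bW_F})$, the analogue of $C_\phi$ for $\phi|_{\bW_F}$, and
$\gamma = \phi|_{\SL_2(\C)}$. Then $C = C_\phi$. For a maximal torus $T$ of $C_\phi$ the
group $M = Z_G(T)$ is quasi-Levi, because $Z(M^\circ)^\circ$ is a torus in $C_\phi$ that
contains $T$. We call $\rho \in \Irr(A_\phi)$ \emph{cuspidal} if it is cuspidal as a
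representation of $A_M(v)$. If $\phi$ is trivial on $\SL_2(\C)$, then $M^\circ = T$ and every
$\rho$ is cuspidal.

The cuspidal data in \eqref{eq:AMS} are represented by the pairs $(\phi,\rho)$ with $\rho$
cuspidal and of central character $\zeta_\cH$, see \cite[\S 7]{AMS}. The stabilizer of such
a datum is $W_\ft$ for $\ft = [M,v,\rho]_G$ \cite[Lemma 8.2]{AMS}, and its cocycle in
\eqref{eq:AMS} is by definition $\kappa_\ft$.

\begin{thm}\label{thm:canonical}
\enuma{
\item The twist at $(\phi,\rho)$ is $\omega(B_\phi,A_\phi,\rho)$.
\item There is a canonical bijection from $\Phi_{e,\zeta_\cH}(\cH)$ to the set of
$\cH^\vee$-conjugacy classes of pairs $(\phi,\theta)$, where $\theta \in \Irr(B_\phi)$ has
central character $\zeta_\cH$ and restricts to a sum of cuspidal representations of
$A_\phi$. It preserves the restrictions of the parameters to $\bW_F$, and the fibre of
\eqref{eq:AMS} above $(\phi,\rho)$ corresponds to the $\theta$ that contain $\rho$.
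}
\end{thm}
\begin{proof}
Part (a) is contained in Proposition \ref{prop:Springer}. For (b), fix the restriction to
$\bW_F$, and with it the group $G$. The enhanced parameters with that restriction
correspond to the $G$-conjugacy classes of pairs $(u,\eta)$ \cite[\S 6]{AMS}. Apply
Proposition \ref{prop:Springer} to every fibre of $q\Psi_G$. The outcome depends only on
$\mathcal J_\theta$, so not on the choice of $\rho$ in $\theta$. Moreover $\gamma$ determines
$T$ up to $C_\phi$-conjugacy, and central characters are preserved.
\end{proof}

\section{The order of the twist}
\label{sec:order}

First we consider a simply connected, almost simple complex group $\sG$. Let
$\Gamma = \bW_E \times \SL_2(\C)$, with $E/F$ finite and separable, act on $\sG$ through a
Langlands parameter. Let $T$ be a maximal torus of the reductive group $D = \sG^\Gamma$, and
put
\begin{align*}
& \tilde C = \{ g \in \sG : g^{-1}\gamma(g) \in Z(\sG) \text{ for all } \gamma \in \Gamma \}, \\
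& A_0 = Z_D(T)/T \; \subset \; \tilde B = N_{\tilde C}(T)/T .
\end{align*}
The formula $\delta(g)(\gamma) = g^{-1}\gamma(g)$ defines a homomorphism with kernel $D$ from
$\tilde C$ to the abelian group $Y$ of all maps $\Gamma \to Z(\sG)$. In particular
$\tilde C^\circ = D^\circ$, the group $\tilde B$ is finite, and
\begin{equation}\label{eq:embed}
\tilde B/A_0 \text{ embeds in } \GL(X_*(T)) \times Y .
\end{equation}

\begin{lem}\label{lem:inner}
Suppose that $\Gamma$ acts by inner automorphisms. Let $K_j$ be the simple factors of the
derived group of $L = Z_\sG(T)$. Then $Z(L) = T Z(\sG)$ and
$Z_D(T) = Z(L) \prod_j K_j^\Gamma$. Every $K_j^\Gamma$ is finite, and it equals $Z(K_j)$ if
$K_j$ has type $A$.
\end{lem}
\begin{proof}
The action of $\Gamma$ is through $L/Z(\sG)$, so it fixes $Z(L)$ pointwise. The maximality of
$T$ gives $Z(L)^\circ = T$ and the finiteness of $K_j^\Gamma$. The centre of $L/Z(\sG)$ is
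connected, and $L_\der = \prod_j K_j$ is simply connected. This gives both formulas. If
$K_j = \SL_n$, then the finiteness says that the projective representation of $\Gamma$ on
$\C^n$ is irreducible, and Schur's lemma applies.
\end{proof}

We also recall the shape of centralizers in classical groups, see \cite[\S 4]{GGP}. Let
$\Gamma$ act on $\Sp(V)$ or $\rO(V)$ through a projective representation on $V$, or on
$\GL(V)$ in such a way that some element acts by an outer automorphism. The fixed group $D'$
is the unitary group of a semisimple algebra with involution. So it is a product of groups
$\GL_m$, $\Sp_m$ and $\rO_m$. For a maximal torus $T'$ of $D'$ it follows that
\begin{equation}\label{eq:elem}
Z_{D'}(T')/T' \text{ embeds in the elementary abelian 2-group } \pi_0(D').
\end{equation}
For $\Sp(V)$ and $\rO(V)$ the weight spaces of $T'$ give a decomposition
\begin{equation}\label{eq:V}
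V = V_0 \oplus V_1, \qquad V_0 = V^{T'}, \qquad
V_1 = \bigoplus\nolimits_j (U_j \oplus U_j^*).
\end{equation}
Here $T' = \prod_j \C^\times$ acts by scalars on the irreducible isotropic subspaces $U_j$.
The space $V_0$ is a sum of pairwise non-isomorphic irreducible nondegenerate subspaces.
The centralizer $Z_{D'}(T')$ is generated by $T'$ and the sign changes on these summands.

\begin{prop}\label{prop:simple}
Let $\ep \in \Irr(A_0)$. The class $\omega(\tilde B,A_0,\ep)$ is killed by:
\enuma{
\item the order of $\ep|_{Z(\sG)}$, if $\sG = \SL_n$ and $\Gamma$ acts by inner automorphisms;
\item $4$, if $\sG = \Spin_{4k+2}$ with $k \geq 2$ and $\ep$ is nontrivial on
$\{\pm 1\} = \ker(\Spin \to \SO)$;
\item $6$, if $\sG$ has type $E_6$;
\item $2$, in all other cases.
}
\end{prop}
\begin{proof}
In case (a), Lemma \ref{lem:inner} says that $A_0$ is a quotient of $Z(\sG)$. So $\ep$ is a
character of the indicated order.

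Suppose that $\sG = \SL(V)$ with an outer action, or that $\sG = \Sp(V)$, or that
$\sG = \Spin(V)$ without triality and $\ep(-1) = 1$. Then $T$ maps onto a maximal torus $T'$
of $D'$. By \eqref{eq:elem} the representation $\ep$ is a character with $\ep^2 = 1$.

Next let $\sG = \Spin(V)$ without triality, and $\ep(-1) = -1$. Then $-1 \notin T$. If some
$U_j$ in \eqref{eq:V} had odd dimension, the corresponding cocharacter of $T'$ would not lift
to $\sG$, and $T$ would contain $-1$. So all $\dim U_j$ are even, and
$\dim V_0 \equiv \dim V \bmod 4$. Let $K \subset \sG$ be the preimage of $\SO(V_0)$. The
description of $Z_{D'}(T')$ shows that $Z_D(T) = K^\Gamma \times T$, so $A_0 = K^\Gamma$.

Let $Z_K \subset K$ be the preimage of $\{\pm 1\} \cap \SO(V_0)$. It is central in $K$. Its
exponent $e$ is $4$ if $\dim V \equiv 2 \bmod 4$, and $2$ otherwise. Put
\[
K^1 = \{ k \in K : k^{-1}\gamma(k) \in Z_K \text{ for all } \gamma \in \Gamma \}.
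\]
Then $K^1/K^\Gamma$ is a finite abelian group killed by $e$. So $\ep$ has a projective
extension $P$ to $K^1_\ep$ with a $\mu_e$-valued cocycle.

An element $g \in N_{\tilde C}(T)$ permutes the spaces $U_j$ and $U_j^*$. It sends the maximal
isotropic subspace $\bigoplus_j U_j$ of $V_1$ to one that meets it in even codimension, so it
has determinant $1$ on $V_1$. Hence $g = g_0 g_1$ with $g_0 \in K$ and $g_1$ above
$\SO(V_1)$, uniquely up to sign. As $g^{-1}\gamma(g)$ acts on $V$ by $\pm 1$, we have
$g_0 \in K^1$. This gives a homomorphism $\tilde B_\ep \to K^1_\ep/\{\pm 1\}$. Lift it to a map
$s : \tilde B_\ep \to K^1_\ep$ with $s(1) = 1$ and $s(ab) = a\,s(b)$ for $a \in A_0$. Since $b$
and $s(b)$ act on $A_0$ in the same way, $P \circ s$ is a projective extension of $\ep$. Its
cocycle takes values in $\pm\mu_e = \mu_e$, as required.

There remain the exceptional groups and $\Spin_8$ with triality. Here $Y$ is killed by $3$ in
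type $E_6$ and by $2$ otherwise. If $\dim T \leq 3$, apply \eqref{eq:embed} and Lemma
\ref{lem:rank3}. So assume that $\dim T \geq 4$.

By \cite[Lemma 6.2]{AMS} we may take $L = Z_\sG(T)$ to be a $\bW_E$-stable standard Levi
subgroup, with $\Gamma$ acting through $L \rtimes \bW_E$. Then $\dim T$ is the number of
$\bW_E$-orbits of simple roots outside $L$. If the action is not inner, it follows that $\sG$
has type $E_6$ and that $L$ is a maximal torus. Then $\Gamma$ permutes the basis of $X_*(L)$
formed by the simple coroots, so $L^\Gamma$ is connected and $A_0 = 1$.

If the action is inner, $L_\der$ has rank at most ${\rm rk}(\sG) - 4$. When all its factors
have type $A$, the group $A_0$ is a quotient of $Z(\sG)$ by Lemma \ref{lem:inner}, and we are
done. Otherwise $\sG = E_8$ and $L_\der = \Spin_8$. Then $A_0 = \Spin_8^\Gamma/Z(\Spin_8)$ is
an elementary abelian 2-group by \eqref{eq:elem}.
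\end{proof}

\begin{thm}\label{thm:bound}
Let $\cH$ be any connected reductive $F$-group, and let $d$ be the order of $\zeta_\cH$. Every
twist for $\cH$ is killed by $\lcm(6,d)$. It is killed by $\lcm(2,d)$ if $\cH$ has no factor of
type $E_6$.
\end{thm}
\begin{proof}
Let $\Gamma = \bW_F \times \SL_2(\C)$ act on $\cH^\vee_\rsc$ through $\phi$, with fixed group
$D$. Then $D \subset C_\phi$, and the formula $\delta(g)(\gamma) = g^{-1}\gamma(g)$ defines a
homomorphism with kernel $D$ from $C_\phi$ to an abelian group. It induces a homomorphism on
$B_\phi$, whose kernel meets $A_\phi$ in $A_0 = Z_D(T)/T$. By Theorem \ref{thm:canonical}.a and
Proposition \ref{prop:descent}, it suffices to bound the order of $\omega(B_\phi,A_0,\ep)$ for a
constituent $\ep$ of $\rho|_{A_0}$.

Choose one simple factor $\sG_i$ of $\cH^\vee_\rsc$ in every $\Gamma$-orbit, and let $\Gamma_i$
be its stabilizer. Projection identifies $D$ with $\prod_i \sG_i^{\Gamma_i}$. It induces a
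homomorphism $B_\phi \to \prod_i \tilde B_i$ that maps $A_0$ isomorphically onto
$\prod_i A_{0,i}$. Write $\ep = \boxtimes_i \ep_i$. Then $\omega(B_\phi,A_0,\ep)$ is the
pullback of the product of the classes $\omega(\tilde B_i,A_{0,i},\ep_i)$.

We apply Proposition \ref{prop:simple} to each of these. The character of
$Z(\sG_i)^{\Gamma_i}$ given by $\ep_i$ is a restriction of $\zeta_\cH$, so in case (a) its order
divides $d$. In case (b), $\zeta_\cH$ is nontrivial on the element that equals $-1$ in all
conjugates of $\sG_i$. That element is a square in $Z(\cH^\vee_\rsc)$, so $4$ divides $d$.
\end{proof}

\section{Split groups: nontrivial twists}
\label{sec:examples}

In this section and the next $\cH$ is split and almost simple, $\zeta_\cH = 1$ and
$\Gamma = \bW_F \times \SL_2(\C)$. We may divide $A_\phi$ and $B_\phi$ by the image of
$Z(\cH^\vee_\rsc)$. With $L = Z_{\cH^\vee}(T)$ this gives
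\[
A = Z_L(\phi)/Z(L), \qquad B = \big( Z_{\cH^\vee}(\phi) \cap N_{\cH^\vee}(L) \big)/Z(L).
\]
If $L_\der = \prod_j K_j$ is simply connected, then $A = \prod_j K_j^\Gamma/Z(K_j)$, as in Lemma
\ref{lem:inner}.

We identify characters of $\bW_F$ with characters of $F^\times$. Such a character $\nu$ is a
square if and only if $\nu(-1) = 1$. For a representation $\pi$ of $\Gamma$, a
\emph{$\chi$-operator} is an invertible $g$ with $g\pi g^{-1} = \chi\pi$. The $a$-dimensional
irreducible representation of $\SL_2(\C)$ is denoted $S_a$.

Let $X = \{1,\chi_1,\chi_2,\chi_3\}$ be a Klein four-group of characters of $\bW_F$. Such groups
exist for every $F$. We call a two-dimensional representation $\sigma$ of $\bW_F$
\emph{$\chi_i$-dihedral} if $\Ad\,\sigma$ is the sum of $\chi_i$ and an irreducible
representation. The latter has determinant $\chi_i$. Hence the tensor product of a
$\chi_i$-dihedral and a $\chi_j$-dihedral representation is irreducible when $i \neq j$.

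\begin{lem}\label{lem:arith}
\enuma{
\item There is a two-dimensional representation $\tau$ with
$\Ad\,\tau = \chi_1 \oplus \chi_2 \oplus \chi_3$, unique up to twisting by characters. Its
$\chi_1$-operators and $\chi_2$-operators anticommute.
\item The $\chi_i$-dihedral representations with any given determinant have infinitely many
different adjoint representations.
\item One can choose $X$ and its numbering such that
\begin{enumerate}[\textup{(}i\textup{)}]
\item $\det\tau(-1) = \chi_3(-1)$, if and only if $q \not\equiv 1 \bmod 4$;
\item all $\chi_i(-1)$ equal $1$, if and only if $q \not\equiv 3 \bmod 4$;
\item both hold, if and only if $q$ is even and $F \neq \Q_2$.
\end{enumerate}
If $q \equiv 1 \bmod 4$, then $\det\tau(-1) = -1$.
}
\end{lem}
\begin{proof}
Let $E/F$ be the quadratic extension attached to $\chi_1$, with automorphism $s$. For a character
$\vartheta$ of $E^\times$, the induced representation has determinant
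$\chi_1 \vartheta|_{F^\times}$ and adjoint representation
$\chi_1 \oplus \ind(\vartheta/\vartheta^s)$. By Hilbert's Theorem 90 we can choose $\vartheta$
with $\vartheta/\vartheta^s = \chi_2 \circ N_{E/F}$. This gives $\tau$, whose projective image is
the Klein four-group in ${\rm PGL}_2(\C)$, and (a) follows. For (b), fix
$\vartheta|_{F^\times}$. The squares of the elements of norm one have infinite image in
$E^\times/F^\times$, so $(\vartheta/\vartheta^s)^2$ takes infinitely many values as $\vartheta$
varies.

Part (c) is clear in characteristic $2$. Otherwise let $\chi_1,\chi_2$ correspond to
$a,b \in F^\times/F^{\times 2}$ under the Hilbert symbol. As $-1 = \sqrt a/s(\sqrt a)$, we have
$\vartheta(-1) = (b,-a)$, and
\[
\det\tau(-1) = (a,b)(a,-1)(b,-1).
\]
So (i) says that $(a,b) = 1$, and (ii) says that $(a,a) = (b,b) = 1$.

For odd $q$ the space $F^\times/F^{\times 2}$ has dimension $2$, and the nondegenerate symbol is
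alternating exactly when $q \equiv 1 \bmod 4$. In that case $(a,b) = -1$ for every basis. If
$q \equiv 3 \bmod 4$, then (ii) fails, and $a = \varpi$, $b = -\varpi$ satisfy (i) for a
uniformizer $\varpi$. For $[F:\Q_2] = n$ the dimension is $n+2 \geq 3$, so (i) and (ii) can each
be achieved. Condition (iii) asks for a totally isotropic plane. There is none if $n = 1$. If
$n \geq 2$, the orthogonal complement of $-1$ is an alternating space of dimension at least $3$,
so it contains one.
\end{proof}

A two-dimensional representation $\pi$ preserves an alternating form with multiplier $\det\pi$.
If $\pi$ is irreducible and $\pi \otimes \chi_i \cong \pi$, it also preserves a symmetric form
with multiplier $\chi_i\det\pi$. Among the isometries of that form, the $\chi_i$-operators have
determinant $1$, and the $\chi_j$-operators with $j \neq i$ have determinant $-1$.

\begin{prop}\label{prop:spin}
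Suppose that $\cH = \Spin_N$ and that $(\cH,F)$ is in the table of Theorem \ref{thm:C}. Then the
hypotheses of Lemma \ref{lem:comm} hold, with $e = 2$, for some cuspidal $(\phi,\rho)$.
\end{prop}
\begin{proof}
For odd $N$ we have $\cH^\vee = {\rm PSp}(V)$ with $\dim V = N-1$. For even $N$ we have
$\cH^\vee = {\rm PSO}(V)$ with $\dim V = N$. Choose $X$ with property (i) if $11 \leq N \leq 13$,
with property (iii) if $N = 14$, and with property (ii) if $N \geq 18$ and
$N \equiv 2 \bmod 4$. In the last two cases write $\chi_i = \lambda_i^2$.

We construct an orthogonal sum $V = V_a \oplus V_c \oplus V_1$ on which $\Gamma$ acts by proper
similitudes with multiplier $\nu$. On each summand we specify a $\chi_1$-operator $x$ and a
$\chi_2$-operator $y$, both isometries of determinant $1$. The first summand and $\nu$ are as
follows.
\[
\begin{array}{c|cccc}
N \bmod 4 & 3 & 1 & 0 & 2 \\ \hline
V_a & \tau & \tau \otimes S_2 & \tau \otimes S_2 & \bigoplus_{i=1}^3 \tau \otimes \lambda_i \\
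\nu & \det\tau & \chi_1\det\tau & \det\tau & \det\tau
\end{array}
\]
In the last column $\tau \otimes \lambda_i$ carries the symmetric form attached to $\chi_i$. These
three summands have the distinct determinants $\nu\chi_i$, whose product is $\nu^3$. Each of $x$
and $y$ has determinant $-1$ on exactly two of them. In all four columns $x$ and $y$ anticommute
on $V_a$.

Let $V_c$ be a sum of $k \geq 1$ pairwise non-isomorphic irreducible representations
$\sigma \otimes \sigma'$, where $\sigma$ is $\chi_1$-dihedral and $\sigma'$ is $\chi_2$-dihedral.
We give $\sigma$ its alternating form. We give $\sigma'$ its alternating form if $N$ is even, and
its symmetric form if $N$ is odd. By Lemma \ref{lem:arith}.b we can arrange that the multiplier
is $\nu$. Let $x$ act on the factors $\sigma$ and $y$ on the factors $\sigma'$, so that they
commute.

If $N \geq 15$, put $V_1 = U \oplus (U^* \otimes \nu)$ with $U = \bigoplus_{\chi \in X}\chi$, and
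let $x$ and $y$ act on $U$ by commuting permutation matrices. Choose $k$ so that $V$ has the
required dimension.

If $N \leq 14$, put $k = 1$. Our choice of $X$ gives $\nu = \mu^2\chi_j$ for some character $\mu$,
with $j = 2$ if $N = 13$ and $j = 3$ otherwise. Write $\chi_j = \chi'\chi''$ with
$\chi',\chi'' \in X \setminus \{1\}$ and put
$V_1 = \mu \otimes (1 \oplus \chi') \otimes (1 \oplus \chi'')$. On both two-dimensional factors
we use a form for which the two lines are isotropic. We take both forms alternating if $N$ is
even, and one of each kind if $N$ is odd. The isometries that interchange the two lines in one
factor yield commuting $x$ and $y$.

This defines a parameter $\phi$ whose projective centralizer contains $x$ and $y$. The diagonal
torus $T$ of $V_1$ is a maximal torus of that centralizer, and $x,y$ normalize it. An element
that centralizes $T$ preserves the lines in $V_1$, so it cannot be a $\chi$-operator with
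$\chi \neq 1$. Hence $A$ is the group of sign changes on the irreducible summands of
$V_a \oplus V_c$, modulo $\pm 1$. The elements $x$ and $y$ centralize $A$. Their commutator $c$
is $-1$ on $V_a$ and $1$ on $V_c$, so $c \neq 1$ in $A$.

Choose a character $\rho$ of $A$ with $\rho(c) = -1$. If $S_2$ does not occur in $V$, then $\rho$
is cuspidal. If it does occur, $M^\circ$ is isogenous to $\SL_2(\C) \times T$, the element $v$ is
regular, and the centre of $\SL_2(\C)$ maps onto $\langle c \rangle$. Again $\rho$ is cuspidal, by
\cite[\S 10]{Lus}.
\end{proof}

For the remaining groups we use subgroups of the form $\SL_2(\C)^r/\cK$. We regard
$\cK \subset \{\pm 1\}^r$ as a group of subsets of $\{1,\ldots,r\}$ under symmetric difference.

\begin{prop}\label{prop:code}
The conclusion of Proposition \ref{prop:spin} also holds for $\HSpin_{4m}$ with $m \geq 3$, for
the simply connected group of type $E_7$ and for $E_8$. It holds for the adjoint group of type
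$E_7$ if $q \not\equiv 1 \bmod 4$.
\end{prop}
\begin{proof}
The dual of a half-spin group is a half-spin group, so first let $\cH^\vee = \HSpin_{4m}$. Its
subgroup of type $(\Spin_4)^m$ is $\SL_2(\C)^{2m}/\cK$. Here $\cK$ is generated by the unions of
two of the pairs $\{2i-1,2i\}$ and by $\{1,3,\ldots,2m-1\}$. Put
\[
O = \{7,9,\ldots,2m-1\}, \qquad u = \{1,3,5\} \cup O, \qquad u' = \{1,4,6\} \cup O .
\]
Then $u,u' \in \cK$. Let $T$ be the product of the diagonal tori at the positions outside
$J = \{1,2,3,4\} \cup O$. The only nonempty element of $\cK$ contained in $J$ is $\{1,2,3,4\}$. So
the derived group of $L = Z_{\cH^\vee}(T)$ is $\Spin_8 \times \SL_2(\C)^O$, which is simply
connected.

We choose two-dimensional representations $\phi_i$ of $\bW_F$ as follows:
\begin{itemize}
\item $\phi_i = \tau$ for $i \in \{1\} \cup O$;
\item $\phi_2,\phi_3,\phi_4$ are $\chi_3$-, $\chi_1$- and $\chi_2$-dihedral, respectively;
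\item $\phi_5 = 1 \oplus \chi_1$ and $\phi_6 = 1 \oplus \chi_2$;
\item $\phi_8,\phi_{10},\ldots,\phi_{2m}$ are sums of two characters.
\end{itemize}
Let $k = \{i : \det\phi_i(-1) = -1\}$. In characteristic $2$ it is empty. Otherwise we can
prescribe $k$ freely outside $\{1,5,6\} \cup O$. Every subset of $\{1,5,6\} \cup O$ is cut out by
an element of $\cK$, as one sees from $\{1,2,3,4\}$, $u$, $u'$ and the sets $\{3,4,j,j+1\}$ with
$j \in O$. So we can arrange that $k \in \cK$.

After twisting the $\phi_i$ by characters, $\det\phi_i$ is trivial for $i \notin k$, and is one
and the same character $\nu$ for $i \in k$. Dividing $\phi_i(w)$ by a common square root of
$\nu(w)$ for all $i \in k$, we obtain a well-defined homomorphism
$\phi : \bW_F \to \SL_2(\C)^{2m}/\cK$. Its image centralizes $T$.

We compute $A$. The $\Gamma$-fixed points in the factors at $O$ are central. The standard
representation of $\Spin_8$ is, projectively,
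$(\phi_1 \otimes \phi_2) \oplus (\phi_3 \otimes \phi_4)$. The second summand is irreducible. As
$\Ad\,\phi_1$ and $\Ad\,\phi_2$ have only $\chi_3$ in common, the commutant of the first summand
is spanned by $1$ and $h = h_1 \otimes h_2$, where $h_i \in \SL_2(\C)$ is a $\chi_3$-operator for
$\phi_i$. So the centralizer in $\rO_8$ is $\{\pm 1,\pm h\} \times \{\pm 1\}$.

If $\chi_3(w) = -1$, the commutator of $(\pm h_1,\pm h_2,\pm 1,\pm 1)$ with $\phi(w)$ is
$(-1,-1,1,1)$, which is nontrivial in $\Spin_8$. Therefore $\Spin_8^\Gamma$ is the centre of
$\SL_2(\C)^4/\{\pm 1\}$. It follows that $T$ is a maximal torus of the centralizer of $\phi$, and
that $A$ has order two, with generator $c = (-1,1,1,1)$.

Let $x$ have as coordinates a $\chi_1$-operator for $\phi_i$ at each $i \in u$, and $1$ elsewhere.
Define $y$ in the same way with $\chi_2$ and $u'$. Since $u,u' \in \cK$, both elements centralize
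$\phi$, and they normalize $T$. Their commutator is $-1$ at the positions $\{1\} \cup O$, so it
equals $c$ in $A$. The nontrivial character $\rho$ of $A$ has the required properties.

The complex group $E_8$ contains $\HSpin_{16}$, and the adjoint group $E_7$ contains
$\HSpin_{12}$, which commutes with a root subgroup $\SL_2(\C)$. We use the same $\phi,x,y$. For
$E_7$ we enlarge $T$ by the diagonal torus of that $\SL_2(\C)$. The other new roots restrict to
half-spin weights, which are nontrivial on $T$. So $L_\der$ and $A$ do not change. This settles
$\cH = E_8$ and the simply connected $\cH$ of type $E_7$.

Finally let $\cH^\vee$ be simply connected of type $E_7$. Its subgroup
$(\Spin_{12} \times \SL_2(\C))/\mu_2$ contains $\SL_2(\C)^7/\cK$, where $\cK$ is generated by
$\{1,2,3,4\}$, $u = \{1,3,5,7\}$ and $u' = \{1,4,6,7\}$. We repeat the construction with
$O = \{7\}$ and without position $8$. Now $\cK$ cuts out exactly those subsets of $\{1,5,6,7\}$
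that meet $\{5,6,7\}$ in an even number of elements. So we can arrange that $k \in \cK$ provided
$\det\tau(-1) = \chi_1(-1)\chi_2(-1)$. This is condition (i) of Lemma \ref{lem:arith}.c.
\end{proof}

\section{Split groups: trivial twists}
\label{sec:vanishing}

We now show that all twists vanish outside the table. We use Tate's theorem that projective
representations of $\bW_F$ lift to linear ones \cite{Hen}. The relative Weyl groups that we need
are listed in \cite{How}. Since $\cH$ is almost simple, $L_\der$ has at most one factor that is not
of type $A$.

\begin{lem}\label{lem:small}
If the twist at $(\phi,\rho)$ is nontrivial, then $\dim T \geq 2$ and $L_\der$ has a factor that is
neither of type $A$ nor of type $B_2$.
\end{lem}
\begin{proof}
If $\dim T \leq 1$, then $B/A$ has order at most two. Let $A_0$ and $\ep$ be as in the proof of
Theorem \ref{thm:bound}. By Proposition \ref{prop:descent} it suffices to extend $\ep$. If all
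factors have type $A$, then $\ep$ is trivial by Lemma \ref{lem:inner}.

Suppose that there is a factor $K$ of type $B_2$. Then $\ep$ comes from $K^\Gamma/Z(K)$, again by
Lemma \ref{lem:inner}. The group $B_\phi$ acts on $K$, which gives a homomorphism from $B_\phi$ to
the centralizer of $\Gamma$ in ${\rm Aut}(K) = \SO_5(\C)$. This centralizer is finite, so it is
abelian by \eqref{eq:elem}. It contains $K^\Gamma/Z(K)$, and hence $\ep$ extends to $B_\phi$.
\end{proof}

\begin{prop}\label{prop:easy}
All twists vanish if $\cH$ has type $A$, $G_2$, $F_4$ or $E_6$, if $\cH = \Spin_N$ with $N \leq 10$,
or if $\cH^\vee$ is $\Sp(V)$, $\SO(V)$ or $\Spin(V)$.
\end{prop}
\begin{proof}
For the types $A$, $G_2$, $F_4$ and for $N \leq 10$, no Levi subgroup satisfies the conditions of
Lemma \ref{lem:small}. For $E_6$ only $D_4$ does. Its relative Weyl group is $S_3$, which has cyclic
Sylow subgroups. In the last three cases let $D'$ be the centralizer of $\phi$ in $\Sp(V)$ or
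$\SO(V)$. Then $B$ maps to the abelian group $\pi_0(D')/\{\pm 1\}$, and this map is injective on $A$
by \eqref{eq:elem}. So $\rho$ extends to $B$.
\end{proof}

Let $\cH = \Spin_N$. We lift $\phi$ to a representation on $V$ by proper similitudes, with multiplier
$\nu$. Let $C'$ be the group of $g$ in $\Sp(V)$ or $\SO(V)$ that are $\chi_g$-operators for some
character $\chi_g$. Necessarily $\chi_g^2 = 1$. Let $D'$ be the kernel of $g \mapsto \chi_g$. We view
$T$ as a maximal torus of $D'$ and put
\[
A'_0 = Z_{D'}(T)/T \; \subset \; A' = Z_{C'}(T)/T \; \subset \; B' = N_{C'}(T)/T .
\]
The twist equals $\omega(B',A',\rho)$. Choose a character $\ep$ of $A'_0$ contained in $\rho$, and let
$X = \{\chi_g : g \in B'_\ep\}$.

\begin{lem}\label{lem:cyclic}
If $|X| \leq 2$, the twist is trivial.
\end{lem}
\begin{proof}
By Proposition \ref{prop:descent} it suffices to extend $\ep$ to $B'_\ep$. Let $I$ be the set of
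irreducible constituents of $V$ that contribute a factor $\rO_m$ to the centralizer of $\phi$ in the
full isometry group. Let $I_0 \subset I$ consist of those with odd multiplicity, and $I_1 \subset I$
of those with odd dimension. In the symplectic case $I_1$ is empty. For $S \subset I$ let $\det_S$ be
the product of the determinants of the factors $\rO_m$ indexed by $S$. Then $D'$ is the kernel of
$\det_{I_1}$, and $A'_0$ is the kernel of $\det_{I_0 \cap I_1}$ in $\{\pm 1\}^{I_0}$. So
$\ep = \det_S$ for some $S \subset I_0$. If $X$ is trivial, this formula extends $\ep$.

Let $X = \{1,\chi\}$. Twisting by $\chi$ is an involution of $I$. It preserves $I_0$ and $I_1$, and
it has no fixed points in $I_1$, as one sees by taking determinants. The invariance of $\ep$ means
that $\chi S = S$ or $\chi S = S \triangle (I_0 \cap I_1)$. In the second case we add to $S$ one
element from every $\chi$-orbit in $I_1 \setminus I_0$. This does not change $\det_S$ on $A'_0$, and
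afterwards $\chi S = S \triangle I_1$. In both cases $\det_S$ is a $B'_\ep$-invariant extension of
$\ep$ to $N_{D'}(T)/T$. That group has index two in $B'_\ep$, so $\det_S$ extends further.
\end{proof}

\begin{prop}\label{prop:spinvanish}
All twists for $\Spin_N$ vanish in each of the following cases:
\enuma{
\item $N \equiv 2 \bmod 4$ and $q \equiv 3 \bmod 4$;
\item $N \leq 14$ and $q \equiv 1 \bmod 4$;
\item $N = 14$ and $F = \Q_2$.
}
\end{prop}
\begin{proof}
If $N \equiv 2 \bmod 4$, the centre of $\Spin(V)$ is $\mu_4$. Then $\chi_g$ is the square of the
character $\delta(\tilde g)$, where $\tilde g$ is a lift of $g$ to $\Spin(V)$. So $\chi(-1) = 1$ for
all $\chi \in X$. In case (a) this forces $|X| \leq 2$, and Lemma \ref{lem:cyclic} applies.

Suppose that a twist is nontrivial in case (b) or (c). Then $|X| \geq 4$. By Lemma \ref{lem:small} we
have $\dim T \geq 2$, and $\dim V_0$ is at least $6$ in the symplectic case and at least $8$ in the
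orthogonal case. Hence $\dim V_1 \leq 6$, and some weight spaces of $T$ in $V_1$ are lines. The
characters of $\Gamma$ on these lines form a multiset that is stable under multiplication by $X$, so
the number of lines is divisible by $|X|$. It follows that $|X| = 4$ and
$V_1 = \bigoplus_{\chi \in X}\mu\chi$ for some character $\mu$. In particular $\nu \in \mu^2 X$. In
both cases all elements of $X$ are trivial on $-1$, so
\begin{equation}\label{eq:nu}
\nu(-1) = 1 .
\end{equation}
We also see that $A' = A'_0$, that $\rho = \ep$ and that $B'_\ep/A' \cong X$. Let $x,y \in B'_\ep$ lie
above $\chi_1,\chi_2$. The nontriviality of the twist means that $\ep([x,y]) \neq 1$. Both $x$ and $y$
act on the four lines as involutions without fixed points. So they have determinant $1$ on $V_1$, and
therefore on $V_0$.

The group $X$ permutes the irreducible summands of $V_0$. Call a summand \emph{anticommuting} if it is
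fixed by $X$ and its $\chi_1$- and $\chi_2$-operators anticommute. Consider the sum $V'$ of any other
$X$-orbit of summands. We claim that $4$ divides $\dim V'$, and that $V'$ has commuting $\chi_1$- and
$\chi_2$-operators that are isometries of determinant $1$.

For an orbit of length four, $V' \cong V_i \otimes \bigoplus_{\chi \in X}\chi$, and we use permutation
matrices. For length two, $V' \cong V_i \otimes (1 \oplus \chi)$ with $V_i$ fixed by another
nontrivial element of $X$. Then $\dim V_i$ is even, and we use one operator on each tensor factor. For
length one, the two commuting operators can be scaled to isometries, whose squares are $\pm 1$. Their
four joint eigenspaces are permuted transitively by $\Gamma$. So these have equal dimensions, and the
determinants are $1$. This proves the claim.

If there were no anticommuting summand, we could therefore modify $x$ and $y$ by elements of $A'_0$ so
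that they commute on $V_0$. That would give $\ep([x,y]) = 1$. Hence an anticommuting summand $V_i$
exists. In case (c) we have $\dim V_0 = 10$, so by the claim we can choose it with
$\dim V_i \equiv 2 \bmod 4$.

The two operators generate a subalgebra $M_2(\C)$ of $\End(V_i)$, on which $\Gamma$ acts as on
$\End(\tau)$. So $V_i = \tau \otimes U \otimes S_a$, with $U$ an irreducible representation of
$\bW_F$. In case (c), $\dim U$ is odd. In case (b) it is odd as well. Otherwise $\dim U \in \{2,4\}$ is
prime to $q$, so $U$ is induced from a character of a tame extension of degree $2$ or $4$
\cite[(2.2.5.3)]{Tat}. That extension contains a quadratic one, so $U \otimes \chi \cong U$ for a
nontrivial quadratic character $\chi$. As $q$ is odd, $\chi \in X$, and then $\tau \otimes U$ would be
reducible.

Since $\tau \otimes \tau = \bigoplus_{\chi \in X}\chi\det\tau$, the form on $V_i$ gives an isomorphism
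$U \cong U^* \otimes \nu\chi(\det\tau)^{-1}$ for some $\chi \in X$. Taking determinants, and using that
$\dim U$ is odd, we find that $\nu\chi(\det\tau)^{-1}$ is a square. With \eqref{eq:nu} this gives
$\det\tau(-1) = 1$. So $X$ satisfies condition (iii) of Lemma \ref{lem:arith}.c, which is impossible in
cases (b) and (c).
\end{proof}

\begin{prop}\label{prop:E7}
If $q \equiv 1 \bmod 4$, all twists for the split adjoint group of type $E_7$ vanish.
\end{prop}
\begin{proof}
By Lemma \ref{lem:small} we only have to consider $L$ of type $D_4$, $D_4 + A_1$ or $D_5$. These are
Levi subgroups of
\[
R = (\Spin(V) \times \SL_2(\C))/\langle (z,-1) \rangle \subset \cH^\vee ,
\]
where $\dim V = 12$ and $z$ acts on $V$ by $-1$. The factor $A_1$ of $D_4 + A_1$ is the displayed
$\SL_2(\C)$. The relative Weyl groups have orders $48,8,4$ in $\cH^\vee$ and $16,8,4$ in $R$.

Write $V = V_0 \oplus V_1$ as in \eqref{eq:V}. Then $A = \Spin(V_0)^\Gamma/Z(\Spin(V_0))$, so $\rho$ is
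a character with $\rho^2 = 1$. It suffices to extend $\rho$ to the preimage $B_2$ of a Sylow 2-subgroup
of $B_\rho/A$. After conjugating $\phi$, we may assume that $B_2 \subset R/Z(L)$.

We lift $\phi$ to a pair of representations, one on $V$ with multiplier $\nu$ and one, called $\pi$, on
$\C^2$, such that $\nu\det\pi = 1$. Every $g \in B_2$ acts on both $V$ and $\pi$ as a
$\chi_g$-operator, for one quadratic character $\chi_g$. Let $X = \{\chi_g : g \in B_2\}$. Let $\bar B$
be the image of $B_2$ in ${\rm PO}(V_0)$, and let $\bar B_0$ be the image of the kernel of
$g \mapsto \chi_g$. Then $A \subset \bar B_0$. The group $\bar B_0$ consists of sign changes $\pm c_S$,
where $c_S$ is $-1$ on the sum $V_S$ of a set $S$ of irreducible summands of $V_0$ and $1$ on the
others. It suffices to extend $\rho$ to $\bar B$. If $X$ is trivial this is possible, because $\bar B$
is abelian.

For $L$ of type $D_5$, either $B_2/A$ is cyclic, or it is generated by an element that fixes the weight
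lines in $V_1$ and one that fixes the weight lines in $\C^2$. In the latter case $X$ is trivial. So we
may assume that $\dim V_0 = 8$ and that $V_1$ is a sum of four characters.

If $|X| = 4$, then $V_1 = \bigoplus_{\chi \in X}\mu\chi$, so $\nu(-1) = 1$. But $\pi$ is then a twist of
$\tau$, so $\det\pi(-1) = -1$ by Lemma \ref{lem:arith}.c. This contradicts $\nu\det\pi = 1$.

Hence $X = \{1,\chi\}$. Choose $y \in \bar B \setminus \bar B_0$. The commutator subgroup of $\bar B$
consists of the elements $[y,b]$ with $b \in \bar B_0$. We must show that $\rho([y,b]) = 1$ whenever
$[y,b] \in A$. This holds for $b \in A$, since $y$ fixes $\rho$. So let $b = \pm c_S$ lie outside $A$.
It is the image of an element of $B_2$ with a component $g \in \Spin(V)^\Gamma$.

The image of $g$ in $\rO(V_1)^\Gamma$ lies outside the neutral component, for otherwise $b \in A$. So
$V_1$ contains a character $\mu$ with $\mu^2 = \nu$. After a twist we may assume that $\mu = \nu = 1$.
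Then $V_1 = 1 \oplus 1 \oplus \chi \oplus \chi$ and $\det V_0 = 1$. Modulo $T$, the element $g$ acts on
$V$ as an involution with $(-1)$-eigenspace $V_S \oplus V_-$, where $V_-$ is $1$, $\chi$ or
$1 \oplus \chi$.

Recall that an involution in $\SO(V)^\Gamma$ lifts to $\Spin(V)^\Gamma$ if and only if $\Gamma$ has
trivial determinant on its $(-1)$-eigenspace. The same criterion in $V_0$ describes $A$. We have
$[y,b] = \pm c_{S \triangle \chi S}$. If $\dim V_S$ is odd, then $\det V_{S \triangle \chi S} = \chi$, so
$[y,b] \notin A$.

Otherwise $V_- = 1 \oplus \chi$ and $\det V_S = \chi$. Replacing $S$ by its complement if necessary, we
may assume that $\dim V_S \in \{2,4\}$. A two-dimensional orthogonal representation is stable under
twisting by its determinant. So $\chi S = S$ if $\dim V_S = 2$.

Let $\dim V_S = 4$. The representation $P = V_{S \cap \chi S}$ is stable under twisting by $\chi$, so it
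has even dimension. Suppose that $\dim P = 2$ and write $V_S = P \oplus Q$. As $\SO(V_0)^\Gamma$ is
finite, $\det P$ and $\det Q$ are nontrivial. So $\det P \notin \{1,\chi\}$, and $P$ is stable under a
Klein four-group of twists. Lemma \ref{lem:arith}.c gives $\det P(-1) = -1$. That is impossible, because
$\det P$ is quadratic and $-1$ is a square in $F$. Hence $\chi S$ is $S$ or its complement, and
$[y,b] = 1$ in ${\rm PO}(V_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
For a split almost simple $\cH$ of type $B$, $C$ or $D$, either $\cH^\vee$ is $\Sp(V)$, $\SO(V)$ or
$\Spin(V)$, or $\cH$ is a spin group, or $\cH = \HSpin_N$ with $N \geq 12$. So Propositions
\ref{prop:easy}, \ref{prop:spinvanish} and \ref{prop:E7} cover all pairs $(\cH,F)$ outside the table. For
those we trivialize the cocycle at one point of each $W(\cH,\cL)$-orbit. This turns \eqref{eq:AMS} into a
bijection with ordinary extended quotients.

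For the pairs in the table, Propositions \ref{prop:spin} and \ref{prop:code} and Lemma \ref{lem:comm}
give a nontrivial twist with a smaller fibre. Nontrivial twists have order two by Theorem \ref{thm:bound}.
\end{proof}

\section{Sharpness of the bound}
\label{sec:sharp}

Fix $d \geq 1$. Let $F/\Q_3$ be unramified of degree $f \geq 3$, such that the prime-to-$3$ part of $d$
divides $3^f - 1$. Then $F^\times \cong \Z \times \mu_{q-1} \times \Z_3^f$ surjects onto $(\Z/d)^2$. As $F$
does not contain $\mu_3$, the Galois group of its maximal pro-$3$ extension is free of rank $f + 1$
\cite[II.5.6]{Ser}. So every finite 3-group with four generators is a quotient of $\bW_F$.

\begin{ex}\label{ex:d}
Let $d > 1$. The following generalizes \cite[Example 9.4]{AMS}, which treats $d = 2$. Let
$X \cong (\Z/d)^2$ be a group of characters of $\bW_F$. The $d$-dimensional Heisenberg representation of
the dual of $X$ lifts to an irreducible representation $\tau_d$ of $\bW_F$. Consider the parameter
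\[
\phi = \tau_d \oplus \bigoplus\nolimits_{\chi \in X} \chi \otimes S_d
\]
with values in $\cH^\vee = {\rm PGL}_n(\C)$, where $n = d(1 + d^2)$. The group $Z_{C_\phi}(T)$ consists of
the tuples of scalars $(z_j)$ on the $1 + d^2$ summands with $\prod_j z_j^d = 1$. The map
$(z_j) \mapsto \prod_j z_j$ identifies $A_\phi$ with $\mu_d$.

Let $\rho$ be a faithful character of $A_\phi$. It is faithful on the centre of every factor $\SL_d(\C)$ of
$M^\circ$, so it is cuspidal \cite[\S 10]{Lus}. Its central character has order $d$. It defines an inner
twist $\cH$ of $\SL_n$, for which $\zeta_\cH$ has order $d$.

Let $x,y \in \SL_n(\C)$ be operators for two generators of $X$ that act on the second part of $\phi$ by
multiples of permutation matrices. They centralize $A_\phi$. Their commutator is a primitive $d$-th root of
unity on $\tau_d$ and $1$ elsewhere. By Lemma \ref{lem:comm}, $d$ divides the order of the twist.
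\end{ex}

\begin{ex}\label{ex:3}
We construct a split group with a twist of order divisible by $3$. The simply connected complex group $E_6$
contains $J = \SL_3(\C)^3/\mu_3$, with $\mu_3$ embedded diagonally. Its centre consists of the classes of
the $(z_1,z_2,z_3) \in \mu_3^3$ with $z_1z_2z_3 = 1$. Let $\xi$ be a primitive cube root of unity. Then $J$
is the centralizer of $c = (\xi,1,1)$.

Choose $a,b \in \SL_3(\C)$ of order $3$ with $[a,b] = \xi$. Let $\Delta \subset J$ be the 3-group generated by
\[
(1,a,1), \qquad (1,1,b), \qquad (a,1,a^{-1}), \qquad (b,b^{-1},1).
\]
The commutator of the last two elements is $c$, so $Z_{E_6}(\Delta) \subset J$. Every generator has a trivial
coordinate, so an element of $J$ that commutes with it does so coordinatewise. In every coordinate $a$ and
$b$ act irreducibly. Hence $Z_{E_6}(\Delta) = Z(J)$.

The elements $x_0 = (a,a,1)$ and $y_0 = (b,1,b)$ commute with $\Delta$ modulo $Z(E_6)$, and $[x_0,y_0] = c$.
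Choose a surjection $\phi_0 : \bW_F \to \Delta$ and identify $Z(E_6)$ with $\mu_3$. Then
$\psi_1 = [x_0,\phi_0]$ and $\psi_2 = [y_0,\phi_0]$ are cubic characters of $\bW_F$. Let $\cH$ be split, with
\[
\cH^\vee = \big( E_6 \times \SL_3(\C) \times \SL_3(\C) \big) \big/
\{ (z,z',z'') \in \mu_3^3 : zz'z'' = 1 \}.
\]
Put $t_i = {\rm diag}(1,\psi_i,\psi_i^2)$ and $\phi = (\phi_0,t_1,t_2)$. Let $w$ be the cyclic permutation
matrix with $[w,t_i] = \psi_i^{-1}$. Then $x = (x_0,w,1)$ and $y = (y_0,1,w)$ lie in $C_\phi$. They normalize
the diagonal torus $T$ of $\SL_3(\C)^2$, which is a maximal torus of $C_\phi$.

We have $A_\phi = Z(J)$. The elements $x,y$ centralize this group, and $[x,y] = c$. Lemma \ref{lem:comm}
applies with $e = 3$ to a nontrivial character $\rho$ of $Z(J)/Z(E_6)$.
\end{ex}

The twist for a direct product is the external product of the twists for the factors, so its order is the
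least common multiple of their orders. By Proposition \ref{prop:code} the group $E_8$ has a twist of order
two over our field $F$. Its product with the group of Example \ref{ex:d}, omitted if $d = 1$, has a twist of
order divisible by $\lcm(2,d)$. Adding the factor from Example \ref{ex:3} gives a twist of order divisible by
$\lcm(6,d)$. For both products $\zeta_\cH$ has order $d$, so by Theorem \ref{thm:bound} these are the exact
orders. This completes the proof of Theorem \ref{thm:B}.

\begin{thebibliography}{AMS2}

\bibitem[AbOh]{AbOh} N. Abe, K. Ohara,
\emph{Supercuspidal blocks and the local Langlands correspondence}, arXiv:2610.27924.

\bibitem[AFO]{AFO} J.D. Adler, J. Fintzen, K. Ohara,
\emph{A depth-zero principal-series block whose Hecke algebra has a non-trivial two-cocycle},
arXiv:2510.07391.

\bibitem[AdPr]{AdPr} J.D. Adler, D. Prasad,
\emph{Multiplicity upon restriction to the derived subgroup}, arXiv:1806.03635.

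\bibitem[Art]{Art} J. Arthur,
\emph{Unipotent automorphic representations: conjectures}, Ast\'erisque 171--172 (1989), 13--71.

\bibitem[ABPS]{ABPS} A.-M. Aubert, P. Baum, R. Plymen, M. Solleveld,
\emph{Geometric structure and the local Langlands conjecture}, arXiv:1211.0180.

\bibitem[AMS]{AMS} A.-M. Aubert, A. Moussaoui, M. Solleveld,
\emph{Generalizations of the Springer correspondence and cuspidal Langlands parameters},
Manuscripta Math. 157 (2018), 121--192; arXiv:1511.05335, with an erratum from 2025.

\bibitem[AMS2]{AMS2} A.-M. Aubert, A. Moussaoui, M. Solleveld,
\emph{Affine Hecke algebras for classical $p$-adic groups}, arXiv:2211.08196.

\bibitem[AuXu]{AuXu} A.-M. Aubert, Y. Xu,
\emph{The explicit local Langlands correspondence for $G_2$}, arXiv:2208.12391.

\bibitem[Bon]{Bon} C. Bonnaf\'e,
\emph{Actions of relative Weyl groups I}, J. Group Theory 7 (2004), 1--37.

\bibitem[ChLi]{ChLi} K.F. Chao, W.-W. Li,
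\emph{Dual R-groups of the inner forms of ${\rm SL}(N)$}, arXiv:1211.3039.

\bibitem[DiSc]{DiSc} P. Dillery, D. Schwein,
\emph{A stacky generalized Springer correspondence and rigid enhancements of L-parameters},
arXiv:2308.11752.

\bibitem[GGP]{GGP} W.T. Gan, B.H. Gross, D. Prasad,
\emph{Symplectic local root numbers, central critical L-values, and restriction problems in the
representation theory of classical groups}, Ast\'erisque 346 (2012), 1--109.

\bibitem[Hen]{Hen} G. Henniart,
\emph{Repr\'esentations du groupe de Weil d'un corps local}, Enseign. Math. 26 (1980), 155--172.

\bibitem[How]{How} R.B. Howlett,
\emph{Normalizers of parabolic subgroups of reflection groups}, J. London Math. Soc. 21 (1980), 62--80.

\bibitem[Isa]{Isa} I.M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.

\bibitem[Kal]{Kal} T. Kaletha, \emph{Supercuspidal L-packets}, arXiv:1912.03274.

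\bibitem[Lus]{Lus} G. Lusztig,
\emph{Intersection cohomology complexes on a reductive group}, Invent. Math. 75 (1984), 205--272.

\bibitem[Mis]{Mis} M. Mishra,
\emph{Comparing $p$-adic representations and Langlands parameters by reduction to depth zero},
arXiv:2611.40645.

\bibitem[Mou]{Mou} A. Moussaoui,
\emph{Proof of the Aubert--Baum--Plymen--Solleveld conjecture for split classical groups},
arXiv:1604.04238.

\bibitem[PsRi]{PsRi} K.I. Psaromiligkos, S. Riche,
\emph{On the modular generalized Springer correspondence for disconnected groups}, arXiv:2503.20025.

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[SoXu]{SoXu} M. Solleveld, Y. Xu,
\emph{Hecke algebras and local Langlands correspondence for non-singular depth-zero representations},
arXiv:2411.19846.

\bibitem[Tat]{Tat} J. Tate,
\emph{Number theoretic background}, Proc. Sympos. Pure Math. 33, part 2 (1979), 3--26.

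\end{thebibliography}

\end{document}
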